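# Relations for bottom tangles and the range of the universal invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habiro showed that the braided category $\mathsf B$ acting on bottom tangles is generated by one object and six morphisms. We determine the relations: $\mathsf B$ is the free braided category on an algebra $A$ with invertible elements of $A$ and of $A\otimes A$, subject to five identities. None of the five follows from the others, and the least number of morphisms generating $\mathsf B$ is three. We also prove Habiro's conjecture on the range of the universal invariant. For the free ribbon Hopf algebra $H$, this invariant is a bijection from the $n$-component bottom tangles onto the ad-invariant elements of $H^{\otimes n}$.

## 1 Introduction

Habiro [H] proposed to study quantum link invariants through a braided category $\mathsf B$ of tangles. His main theorem gives a finite set of generators of $\mathsf B$, and hence a recursive description of the range of the universal invariant. Generators tell us how to build every bottom tangle. They do not tell us when two constructions give the same tangle, or how to recognize a value of the invariant without constructing a tangle.

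This paper addresses both questions. We give

- a finite presentation of $\mathsf B$, and
- an intrinsic description, conjectured in [H], of the range of the universal invariant associated to the free ribbon Hopf algebra.

### 1.1 The category $\mathsf B$ and its generators

We follow the conventions of [H]. Let $\mathcal T$ be the category of framed, oriented tangles, read from top to bottom, with braiding $\psi$ and twist $t$. We write $X^n$ for $X^{\otimes n}$. The object $\mathsf b={\downarrow}\otimes{\uparrow}$ is an algebra, with $\eta=\mathrm{coev}_\downarrow$ and $\mu={\downarrow}\otimes\mathrm{ev}_\downarrow\otimes{\uparrow}$.

A *bottom tangle* is a tangle $\mathbf 1\to\mathsf b^n$ consisting of $n$ arcs that join the same endpoints as those of $\eta^{\otimes n}$. Let $\mathsf{BT}_n$ be the set of their isotopy classes. The braided subcategory $\mathsf B\subset\mathcal T$ has the objects $\mathsf b^n$. Its morphisms are the tangles $T\colon\mathsf b^m\to\mathsf b^n$ for which $T\circ\eta^{\otimes m}$ is a bottom tangle.

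By [H, Theorem 5.16], $\mathsf B$ is generated as a braided category by $\mathsf b$ and the morphisms $\mu$, $\eta$,
$$v_\pm=(t_\downarrow^{\mp1}\otimes{\uparrow})\circ\eta,\qquad c_\pm=({\downarrow}\otimes(\psi_{\downarrow,\uparrow}\circ\psi_{\uparrow,\downarrow})^{\pm1}\otimes{\uparrow})\circ(\eta\otimes\eta).$$

### 1.2 The relations

For morphisms $x\colon X\to E$ and $y\colon Y\to E$ into an algebra $E$, set
$$xy=\mu_E\circ(x\otimes y)\colon X\otimes Y\to E.$$
Thus juxtaposition denotes the product, and $\circ$ denotes composition. An *element* of $E$ is a morphism $\mathbf 1\to E$. The elements form a monoid with unit $1=\eta_E$.

If $A$ is an algebra in a braided category, then $A^n$ carries the tensor product algebra structure. Let $a_i\colon A\to A^n$ be the inclusion of the $i$th factor. For elements $\theta$ of $A$ and $c$ of $A^2$, set $\theta_i=a_i\circ\theta$, and set $c_{ij}=(a_ia_j)\circ c$ for $i<j$.

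**Definition 1.1.** A *clasp algebra* is an algebra $A$ in a braided category, with invertible elements $\theta$ of $A$ and $c$ of $A^2$, satisfying the following identities. Here $a'=c\,a_1c^{-1}\colon A\to A^2$ and $\beta=a_2a'\colon A^2\to A^2$.

- **(C1)** $a'a_2=\beta\circ\psi_{A,A}$.
- **(C2)** $\beta\circ c=c$.
- **(C3)** $c_{12}c_{13}c_{23}=c_{23}c_{12}c_{13}$.
- **(C4)** $\theta_1c=c\,\theta_1$.
- **(C5)** $\mu\circ c^{-1}=\theta^{-2}$.

**Theorem 1** (Proposition 4.1 and Theorem 4.3). *The algebra $\mathsf b$ is a clasp algebra with*
$$\theta=v_-,\qquad\theta^{-1}=v_+,\qquad c=\psi_{\mathsf b,\mathsf b}\circ c_-,\qquad c^{-1}=c_+,$$
*and $\mathsf B$ is the free braided category on a clasp algebra.*

So a complete set of relations among Habiro's generators consists of the algebra axioms, the equations defining the two inverses, and (C1)–(C5). Equivalently, braided functors from $\mathsf B$ to a braided category $\mathcal C$ correspond bijectively to clasp algebras in $\mathcal C$. No Hopf algebra or duality is needed to define such a functor.

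**Theorem 2** (Propositions 5.1 and 5.2). *None of (C1)–(C5) follows from the remaining axioms. The braided category $\mathsf B$ is generated by $\mathsf b$ and three morphisms, but not by $\mathsf b$ and two.*

### 1.3 The range of the universal invariant

Let $\langle\mathsf H_r\rangle$ be the symmetric monoidal category freely generated by a ribbon Hopf algebra $\mathsf H_r$. The universal invariant of $T\in\mathsf{BT}_n$ is an element $J_T$ of $\mathsf H_r^n$, which specializes to the universal invariant for every ribbon Hopf algebra. It is invariant under the adjoint action [H, Proposition 8.2 and §14.2.2]. In [H, §14.2.4], Habiro states that $J$ is injective and conjectures that there are no other invariant elements.

**Theorem 3** (Theorem 6.5). *For every $n\ge0$, the map $J\colon\mathsf{BT}_n\to\mathsf{Mod}_{\mathsf H_r}(\mathbf 1,\mathsf H_r^n)$ is bijective.*

### 1.4 Related work

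The work closest to Theorem 1 is that of Bruguières and Virelizier [BV], building on [Bru]. They map Hopf diagrams, modulo certain relations, onto ribbon string links, and use contractions of pure braids to construct a right inverse. Their theorem does not assert that the relations are complete, and it corresponds to the morphisms of $\mathsf B$ with source $\mathbf 1$. Our use of pure braids and partial closures follows their idea. In the symmetric setting, Becerra [Be] obtains tangle invariants from algebras without comultiplication by means of traced categories.

Finite presentations of the categories of $3$-dimensional cobordisms and of $4$-dimensional $2$-handlebodies are given in [BP, BBDP]. Korinman and Murakami [KM, Theorem A.1] use [BP] to give one for the category $\mathcal B$ of bottom tangles in handlebodies. The functor $\mathsf B\to\mathcal B$ is neither full nor faithful [H, §14.4], so these results do not present $\mathsf B$. We do not use them.

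For Theorem 3 we use Kauffman's rotational virtual tangles [Ka] and the passage from virtual diagrams to surfaces [CKS]. We adapt Kuperberg's uniqueness argument [Ku] to surfaces carrying a vector field. The connection between virtual tangles and fiber functors is developed by Brochier [Bro].

### 1.5 Organization of the paper

In Section 2 we construct an action of the braid group on the tensor powers of a clasp algebra. In Section 3 we construct a partial trace and show that it computes an isotopy invariant of partially closed braids. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5. Section 6 proves Theorem 3 and is independent of Sections 2–5. Section 7 contains some remarks.

## 2 Clasp algebras and braid groups

Braided categories are taken to be strict. In this section and the next, $(A,\theta,c)$ is a clasp algebra in a braided category $\mathcal C$.

### 2.1 Tensor product algebras

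If $x\colon X\to A^k$ and $y\colon Y\to A^l$ are regarded as morphisms into $A^k\otimes A^l$, then
$$xy=x\otimes y,\qquad yx=(xy)\circ\psi_{Y,X}.\tag{2.1}$$
In particular, $x$ and $y$ commute if either is an element. We have $a_1\cdots a_n=\mathrm{id}_{A^n}$, so an algebra morphism out of $A^n$ is determined by its composites with the $a_i$. If $f_1,f_2\colon A\to E$ are algebra morphisms with $f_2f_1=(f_1f_2)\circ\psi_{A,A}$, then $f_1f_2\colon A^2\to E$ is an algebra morphism.

### 2.2 The action of the braid group

By (C1), $\beta$ is an algebra morphism. Hence so is
$$\beta_i=\mathrm{id}_{A^{i-1}}\otimes\beta\otimes\mathrm{id}_{A^{n-i-1}}.$$
Write $\beta_i(x)=\beta_i\circ x$, $c_i=c_{i,i+1}$ and $\mathrm{Ad}(u)x=uxu^{-1}$. Using (C2), we have
$$\beta_i(a_i)=a_{i+1},\quad\beta_i(a_{i+1})=\mathrm{Ad}(c_i)a_i,\quad\beta_i(a_j)=a_j\ \ (j\ne i,i+1),\quad\beta_i(c_i)=c_i.\tag{2.2}$$
It follows that $\beta_i\circ\beta_i=\mathrm{Ad}(c_i)$, so $\beta_i$ is invertible.

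Let $B_n$ be the braid group, $P_n$ the pure braid group, and $\bar b\in S_n$ the permutation of $b\in B_n$. Let $U_n$ be the group of invertible elements of $A^n$.

**Lemma 2.1.** *The assignment $\sigma_i\mapsto\beta_i$ defines an action $b\mapsto\beta_b$ of $B_n$ on $A^n$. There is a unique homomorphism $\rho\colon P_n\to U_n$ with $\rho(\sigma_i^2)=c_i$ and $\rho(b\pi b^{-1})=\beta_b(\rho(\pi))$. Moreover, $\beta_\pi=\mathrm{Ad}(\rho(\pi))$ for $\pi\in P_n$.*

*Proof.* Commutation of distant generators is clear throughout, so we check the braid relations on three strings. Set $p=c_{12}$, $q=c_{13}$ and $r=c_{23}$. By (2.2) and $\beta_i\circ\beta_i=\mathrm{Ad}(c_i)$,
$$\beta_1\colon(p,q,r)\mapsto(p,\,r,\,pqp^{-1}),\qquad\beta_2\colon(p,q,r)\mapsto(q,\,rpr^{-1},\,r).$$
Applying $\beta_1$ to (C3) gives $qrp=rpq$. Thus
$$pqr=qrp=rpq.\tag{2.3}$$
Hence $\beta_1(\beta_2(p))=r$ and $\beta_2(\beta_1(r))=p$. Both $\beta_1\circ\beta_2\circ\beta_1$ and $\beta_2\circ\beta_1\circ\beta_2$ therefore send $a_1,a_2,a_3$ to $a_3$, $\mathrm{Ad}(r)a_2$, $\mathrm{Ad}(pq)a_1$. This proves the first assertion.

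For $w\in S_n$ and $j<k$, let $e_{jk}$ be $1$ if $w^{-1}(j)>w^{-1}(k)$, and $0$ otherwise. As in the usual construction of a basis of a Hecke algebra, define maps of the set $U_n\times S_n$ by
$$\tau_i(u,w)=\bigl(\beta_i(u)\,c_i^{\,e_{i,i+1}},\ \bar\sigma_iw\bigr).$$
The relation $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$ amounts to
$$r^{e_{12}}(pqp^{-1})^{e_{13}}p^{e_{23}}=p^{e_{23}}q^{e_{13}}r^{e_{12}}.$$
The possible triples $(e_{12},e_{13},e_{23})$ are $000$, $100$, $001$, $011$, $110$ and $111$. The first four give trivial identities, and the last two follow from (2.3).

Let $\lambda_u$ denote left multiplication by $u$ on the first coordinate. Then $\tau_i^2=\lambda_{c_i}$ and $\tau_i\lambda_u=\lambda_{\beta_i(u)}\tau_i$, so the $\tau_i$ define an action of $B_n$. Since $P_n$ is the normal closure of the $\sigma_i^2$, each $\pi\in P_n$ acts as $\lambda_{\rho(\pi)}$ for a unique $\rho(\pi)\in U_n$. This $\rho$ has the required properties. Uniqueness and the last assertion also follow from normal generation. ∎

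### 2.3 Adjoining the crossings

For an object $X$ of $\mathcal C$, let $K_n(X)$ be the quotient of $\mathcal C(X,A^n)\times B_n$ by
$$(x\rho(\pi),b)\sim(x,\pi b),\qquad\pi\in P_n.$$
We denote the class of $(x,b)$ by $xb$. It has a well-defined permutation $\bar b$. For fixed $b$, every class with permutation $\bar b$ equals $xb$ for exactly one $x$. In particular, $\mathcal C(X,A^n)\subset K_n(X)$.

By Lemma 2.1, the formula
$$(xb)(yb')=\bigl(x\,\beta_b(y)\bigr)\,bb'$$
defines an associative product $K_n(X)\times K_n(Y)\to K_n(X\otimes Y)$. For $h\colon X'\to X$ we set $(xb)\circ h=(x\circ h)b$. We have
$$\sigma_ia_i=a_{i+1}\sigma_i,\qquad\sigma_ia_j=a_j\sigma_i\ \ (j\neq i,i+1),\qquad\sigma_i^2=c_i.\tag{2.4}$$
By (C4) we also have $\sigma_i\theta_{i+1}=\theta_i\sigma_i$. So the $\sigma_i$ and $\theta_i$ define a homomorphism from the framed braid group $FB_n=\mathbb Z^n\rtimes B_n$ to $K_n(\mathbf 1)$.

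There are two product-preserving maps $K_n(X)\to K_{n+1}(X)$. The first adds a string on the right and is omitted from the notation. The second, the shift $\mathrm{sh}$, adds a string on the left. We write $f\in K_n$ when the object $X$ need not be named.

**Lemma 2.2.** *Let $\epsilon=\pm1$, and let $f\in K_n$ satisfy $\bar f(n)\ne n$. Then $f=(u\,\sigma_{n-1}^\epsilon u')\circ h$ for some $u,u'\in K_{n-1}$ and some morphism $h$ of $\mathcal C$.*

*Proof.* The condition on $\bar f$ allows us to write $f=b\,x\,\sigma_{n-1}^\epsilon b'$ with $b,b'\in B_{n-1}$ and $x\colon X\to A^n$. We have
$$a_1\cdots a_{n-1}\,\sigma_{n-1}^\epsilon\,a_{n-1}=y\,\sigma_{n-1}^\epsilon,\qquad y=a_1\cdots a_{n-1}\,\beta_{n-1}^\epsilon(a_{n-1}).$$
If $\epsilon=1$, then $y=\mathrm{id}$. If $\epsilon=-1$, then
$$\beta_{n-1}\circ y=a_1\cdots a_{n-2}\,a_na_{n-1}=\mathrm{id}\otimes\psi_{A,A}.$$
In both cases $y$ is an isomorphism $A^n\to A^n$. Take $u=b\,a_1\cdots a_{n-1}$ and $u'=a_{n-1}b'$, and let $h$ be the morphism with $y\circ h=x$. ∎

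## 3 The partial trace

The construction in this section is modeled on the Markov trace of Hecke algebras [J].

### 3.1 Definition

Adjoin to each $K_n(X)$ a zero $0$, absorbing for all operations. It will be the value of a closure having a circle component.

Let $\nu\colon A^n\to A^{n-1}$ multiply the last two factors with $\theta$ inserted between them. For morphisms $x$ into $A^n$ and $y,y'$ into $A^{n-1}$, associativity and naturality of the braiding give
$$\nu\bigl(y\,x\,\beta_{n-1}(y')\bigr)=y\,\nu(x)\,y'.\tag{3.1}$$
Indeed, $y$ occupies the factors $1,\dots,n-1$, and $\beta_{n-1}(y')$ is $y'$ placed in the factors $1,\dots,n-2,n$.

Define $\mathrm{tr}_n\colon K_n(X)\to K_{n-1}(X)$ as follows. If $\bar f(n)=n$, set $\mathrm{tr}_n(f)=0$. Otherwise write $f=b\,x\,\sigma_{n-1}b'$ with $b,b'\in B_{n-1}$, and set
$$\mathrm{tr}_n(f)=b\,\nu(x)\,b'.$$

This is well defined. Any other expression of $f$ has the form $(bd\pi)\,x_1\,\sigma_{n-1}(\pi'd^{-1}b')$ with $d\in B_{n-2}$ and $\pi,\pi'\in P_{n-1}$. Then
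$$x=\beta_d\bigl(\rho(\pi)\,x_1\,\beta_{n-1}(\rho(\pi'))\bigr).$$
Since $\nu$ commutes with $\beta_d$, formula (3.1) shows that both expressions give the same result.

We write $\mathrm{tr}^k$ for the result of tracing the last $k$ strings in turn. The permutation of $\mathrm{tr}_n(f)$ is obtained by deleting $n$ from its cycle in $\bar f$. Hence $\mathrm{tr}^k(f)=0$ whenever $\bar f$ has a cycle within the last $k$ strings.

### 3.2 Properties

**Proposition 3.1.** *The following identities hold for $f\in K_n$.*

- **(T1)** $\mathrm{tr}_n((ufu')\circ h)=(u\,\mathrm{tr}_n(f)\,u')\circ h$ *for* $u,u'\in K_{n-1}$, *and* $\mathrm{tr}_{n+1}(\mathrm{sh}\,f)=\mathrm{sh}(\mathrm{tr}_nf)$.
- **(T2)** $\mathrm{tr}_n(\sigma_{n-1}^{\pm1})=\theta_{n-1}^{\pm1}$.
- **(T3)** $\mathrm{tr}_{n+1}(\sigma_n^{\pm1}f\sigma_n^{\mp1})=\mathrm{tr}_n(f)$.
- **(T4)** $\mathrm{tr}^k(bf)=\mathrm{tr}^k(fb)$ *for every framed braid $b$ on the last $k$ strings.*

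*Proof.* (T1) follows from the definition and (3.1).

The positive case of (T2) is immediate. For the negative case, $\sigma_1^{-1}=c^{-1}\sigma_1$, and (C4) and (C5) give
$$\nu(c^{-1})=\mu\circ(c^{-1}\theta_1)=\theta\,(\mu\circ c^{-1})=\theta^{-1}.$$

In (T3), both sides vanish if $\bar f(n)=n$. Otherwise Lemma 2.2 and (T1) reduce us to $f=\sigma_{n-1}$, because $\sigma_n$ commutes with $K_{n-1}$. In that case
$$\mathrm{tr}_{n+1}(\sigma_n^{\pm1}\sigma_{n-1}\sigma_n^{\mp1})=\mathrm{tr}_{n+1}(\sigma_{n-1}^{\mp1}\sigma_n\sigma_{n-1}^{\pm1})=\sigma_{n-1}^{\mp1}\theta_n\sigma_{n-1}^{\pm1}=\theta_{n-1}.$$

For (T4), we may assume by (T1) that $b$ is a generator involving the last string. For $b=\theta_n$ we again reduce to $f=\sigma_{n-1}$, and both sides equal $\theta_{n-1}^2$. It remains to prove
$$\mathrm{tr}^2(\sigma_nf)=\mathrm{tr}^2(f\sigma_n)\qquad\text{for }f\in K_{n+1}.$$
There are four cases, which together cover all permutations $\bar f$.

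**Case 1: $\bar f$ fixes $n+1$.** We prove $\mathrm{tr}^2(\sigma_n^\epsilon f)=\mathrm{tr}^2(f\sigma_n^\epsilon)$ for both signs $\epsilon$. If $\bar f$ also fixes $n$, both sides vanish, so assume it does not.

Write $f=xb$ with $b\in B_n$, so that $f=(a_1\cdots a_n\,b\,a_{n+1})\circ x$. Apply Lemma 2.2 to $a_1\cdots a_nb$, and move $a_{n+1}$ past $u'$ by (2.1). This gives
$$f=(u\,g\,u')\circ h,\qquad u,u'\in K_{n-1},\qquad g=\sigma_{n-1}^\epsilon a_{n+1}=a_{n+1}\sigma_{n-1}^\epsilon.$$
By (T1) it suffices to treat $f=g$.

For $\epsilon=1$, set $\phi=\mathrm{tr}_2(\sigma_1a_2)\colon A\to A$ and $\phi_j=a_j\circ\phi$. Then
$$\mathrm{tr}^2(\sigma_ng)=\mathrm{tr}_n(\phi_n\sigma_{n-1})=\mathrm{tr}_n(\sigma_{n-1}\phi_{n-1})=\theta_{n-1}\phi_{n-1},$$
$$\mathrm{tr}^2(g\sigma_n)=\mathrm{tr}^2(\sigma_{n-1}\sigma_na_n)=\mathrm{tr}_n(\sigma_{n-1}\theta_na_n)=\theta_{n-1}\phi_{n-1}.$$
For $\epsilon=-1$, set $\phi'=\mathrm{tr}_2(a_2\sigma_1^{-1})$ and $\phi'_j=a_j\circ\phi'$. Then
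$$\mathrm{tr}^2(g\sigma_n^{-1})=\mathrm{tr}_n(\sigma_{n-1}^{-1}\phi'_n)=\mathrm{tr}_n(\phi'_{n-1}\sigma_{n-1}^{-1})=\phi'_{n-1}\theta_{n-1}^{-1},$$
$$\mathrm{tr}^2(\sigma_n^{-1}g)=\mathrm{tr}^2(a_n\sigma_n^{-1}\sigma_{n-1}^{-1})=\mathrm{tr}_n(a_n\theta_n^{-1}\sigma_{n-1}^{-1})=\phi'_{n-1}\theta_{n-1}^{-1}.$$

**Case 2: $\bar f$ fixes $n$.** Apply Case 1, with $\epsilon=-1$, to $\sigma_nf\sigma_n$.

**Case 3: $\bar f(n)=n+1$ or $\bar f(n+1)=n$.** The permutations of $\sigma_nf$ and $f\sigma_n$ each fix $n$ or $n+1$, so both sides vanish.

**Case 4: $\bar f$ maps $\{n,n+1\}$ into $\{1,\dots,n-1\}$.** These permutations form one double coset of $S_{n-1}$. It contains the permutation of $w=\sigma_{n-1}\sigma_n\sigma_{n-2}\sigma_{n-1}$. Write $f=b\,x\,w\,b'$ with $b,b'\in B_{n-1}$. Since $a_na_{n+1}w=w\,a_{n-2}a_{n-1}$, we have
$$f=(b\,a_1\cdots a_{n-1}\,w\,a_{n-2}a_{n-1}b')\circ x.$$
So it suffices to treat $f=w$. Now $\sigma_nw=w\sigma_{n-2}$ and $w\sigma_n=\sigma_{n-2}w$, and
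$$\mathrm{tr}^2(w)=\mathrm{tr}_n(\sigma_{n-1}\sigma_{n-2}\sigma_{n-1})\,\theta_{n-1}=\sigma_{n-2}^2\,\theta_{n-2}\theta_{n-1}.$$
This element commutes with $\sigma_{n-2}$, as required. ∎

### 3.3 Invariance under isotopy

Set $V={\downarrow}$. For $b\in FB_{n+k}$, let $\mathrm{cl}^k(b)\in\mathcal T(V^n,V^n)$ be obtained by closing the last $k$ strings on the right.

**Proposition 3.2.** *If $b\in FB_{n+k}$ and $b'\in FB_{n+k'}$ satisfy $\mathrm{cl}^k(b)=\mathrm{cl}^{k'}(b')$, then $\mathrm{tr}^k(b)=\mathrm{tr}^{k'}(b')$.*

*Proof.* We use the structure theorem of Joyal, Street and Verity [JSV]. Let $\mathcal K$ be a braided category with a twist $\Theta$. Suppose it has maps $\mathrm{Tr}^U\colon\mathcal K(X\otimes U,Y\otimes U)\to\mathcal K(X,Y)$, natural in $X$ and $Y$, with the following properties.

- *Vanishing:* $\mathrm{Tr}^{\mathbf 1}=\mathrm{id}$ and $\mathrm{Tr}^{U\otimes U'}=\mathrm{Tr}^U\,\mathrm{Tr}^{U'}$.
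- *Sliding:* $\mathrm{Tr}((Y\otimes g)\circ f)=\mathrm{Tr}(f\circ(X\otimes g))$.
- *Superposing:* $g\otimes\mathrm{Tr}^Uf=\mathrm{Tr}^U(g\otimes f)$, and $\mathrm{Tr}^Uf\otimes g$ is the trace of $f\otimes g$ after $U$ is braided to the right end, either over or under.
- *Yanking:* $\mathrm{Tr}^U(\psi_{U,U}^{\pm1})=\Theta_U^{\pm1}$.

Then $\mathcal K$ has a fully faithful braided functor to a ribbon category, which preserves the twist and carries $\mathrm{Tr}$ to the right partial trace. By Shum's theorem [S], $\mathcal T$ is the free ribbon category on $V$. Hence it suffices to make the elements $\mathrm{tr}^k(b)$ the morphisms of such a category, with framed braids as braiding and twist.

Let $\mathcal K$ have objects $n\ge0$ and only endomorphisms, with
$$\mathcal K(n,n)=\{\mathrm{tr}^k(b)\mid k\ge0,\ b\in FB_{n+k}\}\subset K_n(\mathbf 1).$$
Composition is the product, and $f\otimes g=f\,\mathrm{sh}^n(g)$ for $f\in\mathcal K(n,n)$. These two factors commute by (2.1) and (2.4).

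Write $\psi_{k,l}=\psi_{V^k,V^l}$, and let $d$ be $\mathrm{sh}^n(\psi_{k,l})$ or $\mathrm{sh}^n(\psi_{l,k}^{-1})$. For $f\in K_{n+k}(\mathbf 1)$ we have
$$\mathrm{tr}^k(dfd^{-1})=\mathrm{tr}^k(f)\quad\text{in }K_{n+l}(\mathbf 1).\tag{3.2}$$
For $k=1$ this is (T3) applied $l$ times, and the general case follows by induction using (T1). If $b\in FB_{n+k}$ and $b'\in FB_{n+l}$, then (3.2) gives
$$\mathrm{tr}^l(b')\,\mathrm{tr}^k(b)=\mathrm{tr}^{l+k}(b'dbd^{-1}).$$
So $\mathcal K$ is closed under composition. It is closed under tensor products by (3.2) and (T1). Vanishing is clear, and naturality of the trace is (T1).

Let $f=\mathrm{tr}^k(b)\in\mathcal K(n,n)$. By (3.2) and (T1),
$$\psi_{n,1}f\psi_{n,1}^{-1}=\mathrm{tr}^k(\psi_{n+k,1}\,b\,\psi_{n+k,1}^{-1})=\mathrm{tr}^k(\mathrm{sh}\,b)=\mathrm{sh}\,f.$$
The same holds with $\psi_{1,n}^{-1}$ in place of $\psi_{n,1}$. Thus the braiding is natural, and superposing follows from (3.2) and (T1). For $g\in\mathcal K(j+n,j+n)$, (T1) and (T4) give sliding:
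$$\mathrm{tr}^n(g\,\mathrm{sh}^jf)=\mathrm{tr}^{n+k}(g\,\mathrm{sh}^jb)=\mathrm{tr}^{n+k}((\mathrm{sh}^jb)\,g)=\mathrm{tr}^n((\mathrm{sh}^jf)\,g).$$

Let $\Theta_U$ be the framed full twist on $U=V^k$. We prove yanking by induction on $k$. By (T2) and the braid relation, tracing the last string of $\psi_{U\otimes V,U\otimes V}$ gives
$$(U\otimes\psi_{U,V})(\psi_{U,U}\otimes\theta)(U\otimes\psi_{V,U})=(\psi_{V,U}\otimes U)(\theta\otimes\psi_{U,U})(\psi_{U,V}\otimes U).$$
Tracing $k$ more strings gives $\psi_{V,U}(\theta\otimes\Theta_U)\psi_{U,V}=\Theta_{U\otimes V}$. The inverse braiding is treated in the same way. Finally, naturality of $\Theta$ follows from yanking, sliding and naturality of the braiding. ∎

## 4 A presentation of $\mathsf B$

### 4.1 The clasp algebra $\mathsf b$

We set up a topological counterpart of $K_n(X)$. For an object $X$ of $\mathcal T$, let $E_n(X)=\mathcal T(X\otimes V^n,V^n)$. For $f\in E_n(X)$ and $g\in E_n(Y)$, set $fg=f\circ(X\otimes g)$. For $h\colon X'\to X$, abbreviate $f\circ(h\otimes V^n)$ to $f\circ h$.

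Adding a string on the right maps $E_n(X)$ to $E_{n+1}(X)$, and $FB_n\subset E_n(\mathbf 1)$. The closure $\mathrm{cl}$ of the last string satisfies (T2), (T4) and the first formula of (T1), by evident isotopies.

The algebra $\mathsf b$ acts on $V$ by ${\downarrow}\otimes\mathrm{ev}_\downarrow$, so $\mathsf b^n$ acts on $V^n$ by a tangle $\alpha_n$; see [H, §13]. Define braids $\vartheta_n\colon V^n\otimes{\uparrow}^n\to\mathsf b^n$ by $\vartheta_0=\mathrm{id}$ and
$$\vartheta_{n+1}=({\downarrow}\otimes\psi_{\mathsf b^n,\uparrow})\circ({\downarrow}\otimes\vartheta_n\otimes{\uparrow}).$$
By induction and naturality of the braiding,
$$\alpha_n\circ(\vartheta_n\otimes V^n)=V^n\otimes\mathrm{ev}_{V^n}.\tag{4.1}$$
Hence $x\mapsto\hat x=\alpha_n\circ(x\otimes V^n)$ is a product-preserving bijection $\mathcal T(X,\mathsf b^n)\to E_n(X)$.

We write $a_i$ also for $\hat a_i$. In this tangle the input band passes over the first $i-1$ strings and joins the $i$th. The first two relations of (2.4) hold in $E_n$, by naturality of the braiding.

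**Proposition 4.1.** *With $\theta^{\pm1}$ and $c^{\pm1}$ as in Theorem 1, $\mathsf b$ is a clasp algebra in $\mathsf B$, and $\hat\theta=t_V$, $\hat c=\sigma_1^2$.*

*Proof.* Clearly $\hat v_\mp=t_V^{\pm1}$. Let $N=\mathrm{coev}_{V\otimes V}$, and let $s_1,s_2,s_3$ be the elementary braidings of its four ends. Then
$$\eta\otimes\eta=s_2s_3N,\qquad s_1N=s_3N,\qquad s_3s_2^2s_3N=N.$$
By (4.1), the element corresponding to $\sigma_1^{\pm2}$ is $s_2s_3s_1^{\pm2}N=s_2s_3^{1\pm2}N$. On the other hand,
$$c_+=s_2^3s_3N=s_2s_3^{-1}N,\qquad\psi_{\mathsf b,\mathsf b}\circ c_-=(s_2s_1s_3s_2)\,s_2^{-1}s_3N=s_2s_3^3N.$$
So $c$ and $c_+$ correspond to $\sigma_1^2$ and $\sigma_1^{-2}$, and are mutually inverse.

We now have $\hat a'=\sigma_1a_2\sigma_1^{-1}$ and $\hat\beta=\sigma_1a_1a_2\sigma_1^{-1}$. Thus $\beta$ is conjugation by $\sigma_1$, which gives (C2). Conjugating $a_2a_1=(a_1a_2)\circ\psi$ by $\sigma_1$ gives (C1).

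Since $\hat c_{13}=\sigma_2\sigma_1^2\sigma_2^{-1}$, the product $c_{12}c_{13}c_{23}$ is the full twist $\sigma_1^2\sigma_2\sigma_1^2\sigma_2$. This is central in $B_3$, which gives (C3). The identity (C4) is clear.

Finally, $\mathrm{cl}(a_1a_2\sigma_1)=\mathrm{cl}(a_1\sigma_1a_1)=a_1\theta_1a_1$. Composing with $c^{-1}$ and using (C4) gives $\theta^{-1}=\theta\,(\mu\circ c^{-1})$, which is (C5). ∎

### 4.2 Words

Fix a clasp algebra $A$. Consider a word $w$ in the letters $a_i,\theta_i^{\pm1},\sigma_i^{\pm1}$ on $n+k$ strings, containing $m$ letters of the form $a_i$. It has a *topological value* and an *algebraic value*,
$$\mathrm{cl}^k(w)\in E_n(\mathsf b^m),\qquad\mathrm{tr}^k(w)\in K_n(A^m).$$
Call $w$ *normal* if $w=a_{n+1}\cdots a_{n+m}\,b$ with $b$ a framed braid. Below, $n$ and $m$ are fixed and $k$ may vary.

**Lemma 4.2.**

1. *Each word can be replaced by a normal word with the same two values.*
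2. *Each tangle in $E_n(\mathsf b^m)$ is the topological value of a normal word.*
3. *Words with the same topological value have the same algebraic value.*

*Proof.* (1) We use only identities valid for both $\mathrm{tr}$ and $\mathrm{cl}$. Set $N=n+k$. We first show, by induction on the length of $w$, that
$$w=\mathrm{tr}^m(a_{N+1}\cdots a_{N+m}\,b)$$
for a framed braid $b$ on $M=N+m$ strings. Appending a braid letter preserves this form, by (T1). To append $a_i$, set $d=\sigma_{M-1}\cdots\sigma_i$ and note that
$$a_i=d^{-1}a_Md=\mathrm{tr}_{M+1}(d^{-1}a_{M+1}\theta_M^{-1}\sigma_Md).$$
Since $a_{M+1}$ commutes with $FB_M$, (T1) gives the required form with $m+1$ in place of $m$.

Now $e=\mathrm{sh}^n(\psi_{m,k})$ satisfies $e\,a_{n+j}\,e^{-1}=a_{N+j}$ for $1\le j\le m$. By (T4),
$$\mathrm{tr}^k(w)=\mathrm{tr}^{k+m}(a_{n+1}\cdots a_{n+m}\,e^{-1}be).$$

(2) Consider the map
$$\Phi\colon\mathcal T(V^{n+m},V^{n+m})\to E_n(\mathsf b^m),\qquad\Phi(L)=\mathrm{cl}^m(a_{n+1}\cdots a_{n+m}L).$$
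We claim that it is bijective. Set $X=V^m\otimes{\uparrow}^m$, so that $X^*=X$. Let $L^\flat\colon V^n\to V^n\otimes X$ correspond to $L$ by duality. By (4.1),
$$\begin{aligned}\Phi(L)\circ\vartheta_m&=(V^n\otimes\mathrm{ev}_X)\circ(\psi_{X,V^n}\otimes X)\circ(X\otimes L^\flat)\\&=(\mathrm{ev}_X\otimes V^n)\circ\bigl(X\otimes(\psi_{X,V^n}^{-1}\circ L^\flat)\bigr).\end{aligned}$$
So $\Phi$ is a composite of duality bijections and compositions with braids, which proves the claim.

By Alexander's braiding procedure, each $L$ is a partial closure of a framed braid: turn all crossings downward and pull the upward arcs to the right. This proves (2).

(3) By (1), we may assume the words are normal. The two values of $a_{n+1}\cdots a_{n+m}b$ are
$$\Phi(\mathrm{cl}^{k-m}b)\qquad\text{and}\qquad\mathrm{tr}^m(a_{n+1}\cdots a_{n+m}\,\mathrm{tr}^{k-m}b).$$
The first determines $\mathrm{cl}^{k-m}b$, because $\Phi$ is injective. By Proposition 3.2, it therefore determines the second. ∎

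### 4.3 Completeness of the relations

Let $\mathsf P$ be the braided category freely generated by a clasp algebra $A$. Proposition 4.1 gives a braided functor $F\colon\mathsf P\to\mathsf B$ with $F(A)=\mathsf b$.

**Theorem 4.3.** *The functor $F$ is an isomorphism.*

*Proof.* It is bijective on objects, and full by [H, Theorem 5.16]. We prove that it is faithful.

Say that a word *represents* $f\in\mathsf P(A^m,A^n)$ if its algebraic value is $f$ and its topological value is $\widehat{F(f)}$. By Lemma 4.2(3), it suffices to show that every morphism is represented.

The word $a_1\cdots a_n$ represents the identity. Every morphism of $\mathsf P$ is a composite of morphisms $g=\mathrm{id}\otimes g_0\otimes\mathrm{id}$, where $g_0$ is one of $\mu,\eta,\theta^{\pm1},c^{\pm1},\psi^{\pm1}$. So suppose that $f$ is represented by a word, which we may take to be normal. We show that $f\circ g$ is represented.

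The following identities hold both algebraically and topologically:
$$a_j\circ\mu=a_ja_j,\qquad a_j\circ\eta=1,\qquad a_j\circ\theta^{\pm1}=\theta_j^{\pm1},$$
$$(a_ja_{j+1})\circ c^{\pm1}=\sigma_j^{\pm2},\qquad(a_ja_{j+1})\circ\psi=a_{j+1}a_j.$$
If $g_0\ne\psi^{-1}$, the corresponding substitution in the normal word gives a word representing $f\circ g$.

Let $g_0=\psi^{-1}$. By Lemma 4.2(2), choose a normal word $w'$ with topological value $\widehat{F(f\circ g)}$, and let $f'$ be its algebraic value. The substitution for $g^{-1}$ turns $w'$ into a word with topological value $\widehat{F(f)}$ and algebraic value $f'\circ g^{-1}$. By Lemma 4.2(3), $f'\circ g^{-1}=f$. Hence $w'$ represents $f\circ g$. ∎

## 5 Minimality

**Proposition 5.1.** *For each of (C1)–(C5), there is an algebra with invertible $\theta$ and $c$ that violates this identity and satisfies the other four.*

*Proof.* For (C1), take the algebra $\mathsf b$ with $\theta=1$ and $c=1$. Then $\beta=\psi_{\mathsf b,\mathsf b}$ and (C2)–(C5) hold. But (C1) says $\psi_{\mathsf b,\mathsf b}\circ\psi_{\mathsf b,\mathsf b}=\mathrm{id}$, which is false.

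The other examples are ordinary complex algebras. In each of them, $c(A\otimes1)c^{-1}$ lies in $A\otimes Z(A)$, where $Z(A)$ is the center, so (C1) holds. Here $\beta(x\otimes y)=(1\otimes x)\,c\,(y\otimes1)\,c^{-1}$.

- For (C2), take $A=\mathbb C^2$ with minimal idempotents $e_1,e_2$, and set $\theta=1$ and $c=1+e_1\otimes e_2$. Then $\beta$ is the flip, which does not fix $c$.
- For (C3), take $A=M_2(\mathbb C)\times\mathbb C\times\mathbb C$ with central idempotents $e_0,e_1,e_2$. Choose noncommuting $g_1,g_2\in GL_2(\mathbb C)$, and set $\theta=1$ and
$$c=e_0\otimes e_0+\sum_{i,j=1}^2e_i\otimes e_j+\sum_{j=1}^2(g_j\otimes e_j+e_j\otimes g_j).$$
The map $\beta$ acts on each term as the flip, so (C2) holds. Also $\mu\circ c^{-1}=1$. The component of (C3) at $e_1\otimes e_0\otimes e_2$ reads $g_1g_2=g_2g_1$.
- For (C4), take $A=\mathbb C[S_3]$, $c=g\otimes g$ and $\theta=g'$, where $g$ and $g'$ are distinct transpositions.
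- For (C5), take $A=\mathbb C$, $c=1$ and $\theta=2$. ∎

Habiro observed that $\mu,v_+,c_+,c_-$ form a generating set that is minimal under inclusion [H, Remark 5.17]. The minimal cardinality is smaller.

**Proposition 5.2.** *The braided category $\mathsf B$ is generated by $\mathsf b$ and the morphisms $\mu$, $c_-$ and $c_+\otimes v_+$. It is not generated by $\mathsf b$ and two morphisms.*

*Proof.* We have $\mu\circ c_\pm=v_\pm^2$ [H, Remark 5.20]. So the three morphisms produce $v_-^2$ and $v_+^3$, and hence $v_+$, $v_-$ and $\eta$. Multiplying the last three factors of $c_+\otimes v_+\otimes v_-$ gives $c_+$.

Assign to $T\colon\mathsf b^m\to\mathsf b^n$ the vector $(n-m,\ \mathrm{writhe}(T))\in\mathbb Z^2$. This is additive under composition and tensor product, and it vanishes on identities and braidings. Its values on $\mu$, $\eta$, $v_\pm$ are $(-1,0)$, $(1,0)$, $(1,\mp1)$, so it is onto. Two vectors cannot generate $\mathbb Z^2$ as a monoid. ∎

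## 6 The range of the universal invariant

We write $R=\sum\alpha\otimes\beta$ for the universal $R$-matrix and $\mathbf r$ for the ribbon element. Set $u=\sum S(\beta)\alpha$ and $\kappa=u\mathbf r^{-1}$. Recall from [H, §7.1] that $\kappa$ is grouplike and that $S^2$ is conjugation by $\kappa$.

### 6.1 Virtual tangles

Let $\mathcal V$ be the category with the objects of $\mathcal T$ whose morphisms are tangle diagrams with real and virtual crossings. Diagrams are taken modulo planar isotopy, the framed Reidemeister moves, the virtual second and third moves, and the move passing a strand virtually across a real crossing. The virtual first move is *not* allowed. Virtual crossings make $\mathcal V$ symmetric monoidal, and there is a monoidal functor $\omega\colon\mathcal T\to\mathcal V$.

Let $D$ be a virtual diagram of a bottom tangle, with both strands pointing downward at each real crossing. The rule of [H, §7.3] defines an element $J_D$ of $\mathsf H_r^n$:

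- put $R^{\pm1}$ at the real crossings, and nothing at the virtual ones;
- put $\kappa$ or $\kappa^{-1}$ wherever the tangent turns through the rightward direction, counterclockwise or clockwise respectively;
- multiply along each arc, against its orientation.

**Lemma 6.1.** *Every element of $\mathsf H_r^n$ equals $J_D$ for some $D$.*

*Proof.* Consider the elements obtained from a tensor product of copies of $(S^i\otimes S^j)R$ and $\mathbf r^{\pm1}$ by permuting the factors and multiplying them in $n$ groups. The ribbon Hopf algebra axioms show that this class is stable under all the generators of $\langle\mathsf H_r\rangle$. So it contains every element.

Using $(S\otimes S)R=R$, $(S\otimes\mathrm{id})R=R^{-1}$ and the formula for $S^2$, rewrite such an element in terms of $R^{\pm1}$, $\mathbf r^{\pm1}$ and $\kappa^{\pm1}$. Draw a real crossing for each $R^{\pm1}$ and a real kink for each $\mathbf r^{\pm1}$. Join them in the prescribed order by arcs with only virtual crossings. Each joining arc contributes a power of $\kappa$, which can be adjusted arbitrarily by virtual kinks. ∎

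**Lemma 6.2.** *If $J_D=J_{D'}$, then $D=D'$ in $\mathcal V$. If $J_D$ is ad-invariant, then*
$$\omega(\psi_{V,\mathsf b^n})\circ(V\otimes D)=D\otimes V\quad\text{in }\mathcal V.\tag{6.1}$$

*Proof.* Let $\mathcal E$ be the opposite of the category of functors $\mathcal V\to\mathsf{Sets}$, with the Day convolution product. It is complete and symmetric monoidal, and its tensor product preserves limits in each variable. It contains $\mathcal V$ as a full symmetric monoidal subcategory.

Hence the end $H=\int_{w\in\mathcal T}\omega(w)\otimes\omega(w)^*$ exists in $\mathcal E$. Morphisms $X\to H^k$ correspond to families
$$X\otimes\omega(w_1)\otimes\cdots\otimes\omega(w_k)\to\omega(w_1)\otimes\cdots\otimes\omega(w_k)$$
that are natural in the $w_i$. Under this condition, the reconstruction theorem [M, §9.4] makes $H$ a quasitriangular Hopf algebra and lifts $\omega$ to a braided functor into $H$-modules.

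The family $\omega(t_w^{-1})$ defines a central invertible element $\mathbf r$. The twist axioms give $\epsilon(\mathbf r)=1$, $S(\mathbf r)=\mathbf r$ and $\Delta(\mathbf r)R_{21}R=\mathbf r\otimes\mathbf r$. Applying $\mu\circ(S\otimes\mathrm{id})$ to the last identity gives $S(u)u=\mathbf r^2$. So $H$ is ribbon, and we may evaluate $J_D$ in $H$.

Let $\varrho\colon H\to\mathsf b$ be the component of the end at $V$. It is a morphism of algebras, and of modules for the adjoint action. With $P$ the symmetry, we have the usual formulas
$$\psi_{V,V}=P\circ R,\qquad\mathrm{ev}_\uparrow=\mathrm{ev}_\downarrow\circ P\circ(\kappa\otimes\mathrm{id}),\qquad\mathrm{coev}_\uparrow=(\mathrm{id}\otimes\kappa^{-1})\circ P\circ\mathrm{coev}_\downarrow.$$
Substitute these into $D$ and straighten the arcs, as the symmetry allows. The result is $D=\varrho^{\otimes n}\circ J_D$; compare [H, §14.1]. This proves the first assertion.

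If $J_D$ is invariant, then $D$ is a morphism of $H$-modules. Naturality of the braiding of $H$-modules gives (6.1). ∎

### 6.2 Tangles in framed surfaces

A *framed surface* is a compact, connected, oriented surface $\Sigma$ with a nowhere zero vector field. A collar of one boundary circle $\partial_0\Sigma$ is identified with a collar of the boundary of the square, where the field is vertical. The other boundary circles are called *free*.

A *surface tangle* $(\Sigma,L)$ consists of a framed surface and a nonempty framed, oriented tangle $L\subset\Sigma\times I$. We require $L$ to consist of arcs, with ends in the standard positions on $\partial_0\Sigma\times\{\frac12\}$.

An *isomorphism* of surface tangles is an orientation-preserving diffeomorphism of pairs that is the identity near $\partial_0\Sigma\times I$ and preserves the top and bottom faces. On the bottom face it must preserve the field up to homotopy relative to $\partial_0\Sigma$. *Equivalence* is generated by isomorphisms and by replacing $\Sigma$ with a framed subsurface $\Sigma_0\supset\partial_0\Sigma$ such that $L\subset\Sigma_0\times I$.

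We use two facts of Waldhausen [W, Lemmas 3.4 and 3.5]. In both, the isotopy is fixed on the bottom face and on $\partial\Sigma\times I$.

- **(W1)** Consider a disjoint system of incompressible annuli joining the two faces, and of discs meeting $\partial\Sigma\times I$ in two vertical arcs. It can be isotoped to be vertical.
- **(W2)** A diffeomorphism of $\Sigma\times I$ that is the identity on the bottom face and on $\partial\Sigma\times I$ is isotopic to the identity.

A virtual diagram $D$ without closed components determines a surface tangle $Y(D)$. Take a neighborhood of $D$ and of the boundary of the square, and separate the two bands at each virtual crossing. This surface is immersed in the plane, and we pull back the vertical field.

**Lemma 6.3.** *The equivalence class of $Y(D)$ depends only on the morphism $D$ of $\mathcal V$. For bottom tangles, $J_D$ depends only on the equivalence class of $Y(D)$.*

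*Proof.* Planar isotopies and moves involving virtual crossings change the immersion by a regular homotopy, and hence the field by a homotopy. For a real Reidemeister move, add to the surface the disc in which the move occurs. This proves the first assertion.

The rule defining $J$ makes sense for a diagram on any framed surface, with directions measured against the field. Homotopies of the field cancel pairs $\kappa\kappa^{-1}$ and conjugate copies of $R^{\pm1}$ by $\kappa\otimes\kappa$, which commutes with $R$. So they do not change $J$.

A Reidemeister move occurs in a disc, where we may take the field to be standard. It therefore preserves $J$, as in the plane. By (W2), an isomorphism is isotopic to a product $\phi\times\mathrm{id}_I$, so it preserves $J$. Passing to a subsurface clearly does so too. ∎

### 6.3 Uniqueness of irreducible representatives

For a surface tangle $Y=(\Sigma,L)$, obtain $Y^+$ by capping with a disc each free circle for which the field extends over the cap. The extension is unique up to homotopy, and $Y^+$ is equivalent to $Y$. Call $Y$ *filled* if $Y^+=Y$.

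A simple closed curve is *essential* if it neither bounds a disc nor is parallel to a free circle. A *reducing annulus* for a filled $Y$ is a properly embedded annulus $C\subset(\Sigma\times I)\setminus L$ joining the two faces, whose bottom curve is essential.

Cut along $C$, keep the component containing $\partial_0\Sigma\times I$, and fill. By (W1), this gives a surface tangle $Y_C$ equivalent to $Y$. Its isomorphism class depends only on the isotopy class of $C$ in the complement of $L$. Such a *cut* lowers the pair (genus, number of boundary circles) lexicographically; we call this pair the complexity.

Call $Y$ *irreducible* if it is filled and has no reducing annulus. Every surface tangle is equivalent to an irreducible one. The next proof follows Kuperberg's [Ku].

**Proposition 6.4.** *Equivalent irreducible surface tangles are isomorphic.*

*Proof.* Let $Y=(\Sigma,L)$ be filled.

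**Step 1.** *If $\Sigma_0\subset\Sigma$ is a subsurface carrying $L$, then $(\Sigma_0,L)^+$ is obtained from $Y$ by a sequence of cuts.*

We may assume that the free circles of $\Sigma_0$ lie in the interior of $\Sigma$. If one of them, $\gamma$, is essential, then $\Sigma_0$ is a subsurface for $Y_{\gamma\times I}$, and we use induction on complexity. Otherwise the complement of $\Sigma_0$ consists of discs and collars of free circles, so $(\Sigma_0,L)^+\cong Y$.

**Step 2.** *All maximal sequences of cuts from $Y$ end in the same irreducible tangle $\mathrm{red}(Y)$, up to isomorphism.*

By induction on complexity, it suffices to show $\mathrm{red}(Y_{C_1})\cong\mathrm{red}(Y_{C_2})$ for any two reducing annuli. Suppose this fails, and choose a transverse counterexample with the fewest components of $C_1\cap C_2$.

The manifold $\Sigma\times I$ is irreducible, its faces are incompressible, and every component of $L$ meets $\partial_0\Sigma\times I$. So a sphere disjoint from $L$ bounds a ball disjoint from $L$. Likewise, a disc disjoint from $L$ with boundary in a face cuts off such a ball.

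The annuli are incompressible. Isotopies across innermost discs and outermost half-discs would therefore remove any inessential circles of intersection and any arcs with both ends in one face. By minimality there are none. Hence $C_1\cap C_2$ is empty, or consists of core circles, or consists of arcs joining the two faces.

Suppose it consists of core circles, and let $\delta$ be the lowest one on $C_1$. Join the part of $C_1$ below $\delta$ to the part of $C_2$ above $\delta$. Push the result slightly into the corner between these two parts. We obtain a reducing annulus $C$ that misses $C_2$ and meets $C_1$ in fewer circles than $C_2$ does. By minimality,
$$\mathrm{red}(Y_{C_1})\cong\mathrm{red}(Y_C)\cong\mathrm{red}(Y_{C_2}),$$
a contradiction.

In the remaining cases, apply an ambient isotopy, carrying $L$ along, to make $C_1$ and the arcs of $C_1\cap C_2$ vertical. Cut along $C_1$ and apply (W1) to the pieces of $C_2$. We may thus assume $C_i=\gamma_i\times I$ for both $i$.

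Let $\Sigma_0$ be the component containing $\partial_0\Sigma$ of the complement of a thin neighborhood of $\gamma_1\cup\gamma_2$. It carries $L$, and it is a subsurface for both $Y_{C_1}$ and $Y_{C_2}$. By Step 1, both can be cut down to $(\Sigma_0,L)^+$. This is again a contradiction, and Step 2 is proved.

By Steps 1 and 2, the isomorphism class of $\mathrm{red}(Y^+)$ is an invariant of the equivalence class of $Y$. The proposition follows. ∎

### 6.4 Proof of Habiro's conjecture

**Theorem 6.5.** *The map $J\colon\mathsf{BT}_n\to\mathsf{Mod}_{\mathsf H_r}(\mathbf 1,\mathsf H_r^n)$ is bijective.*

*Proof.* For $n=0$, both sets have one element, by Lemma 6.1. Let $n\ge1$.

Suppose $J_T=J_{T'}$. By Lemmas 6.2 and 6.3, $T$ and $T'$ are equivalent as surface tangles on the square. Both are irreducible, so they are isomorphic by Proposition 6.4. By (W2) they are isotopic.

Now let $x$ be an ad-invariant element. By Lemma 6.1, $x=J_D$ for some $D$. Let $(\Sigma,L)$ be an irreducible surface tangle equivalent to $Y(D)$.

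Widen the collar of $\partial_0\Sigma$, and add an arc in the new planar region in one of two ways. The arc $\ell_1$ descends on the left of the old surface, then passes over the $2n$ ends of $L$ to the bottom right. The arc $\ell_2$ has the same endpoints and descends on the right.

Both operations respect equivalence, and they correspond to the two sides of (6.1). By Lemmas 6.2 and 6.3, $(\Sigma,L\cup\ell_1)$ and $(\Sigma,L\cup\ell_2)$ are equivalent. Both are irreducible, since a reducing annulus for either would be one for $L$. Proposition 6.4 gives an isomorphism between them, which carries $\ell_1$ to $\ell_2$.

Relative to its endpoints, $\ell_i$ is homotopic in $\Sigma\times I$ to a path $p_i$ in $\partial_0\Sigma\times\{\frac12\}$. The path $p_1$ goes around the left side and $p_2$ around the right, so together they make up the whole circle. The isomorphism fixes $p_1$, and hence $p_1\simeq\ell_2\simeq p_2$. Thus $\partial_0\Sigma$ is null-homotopic in $\Sigma$, and $\Sigma$ is a disc.

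The field on this disc is homotopic to the vertical one relative to the boundary. So $L$ is an ordinary bottom tangle $T$, and Lemma 6.3 gives $x=J_D=J_T$. ∎

## 7 Remarks

### 7.1 The functor $\mathsf J$

By Theorem 1 and [H, Proposition 8.1], Habiro's functor $\mathsf J\colon\mathsf B\to\mathsf{Mod}_H$ corresponds to the adjoint module $H$, viewed as a clasp algebra with $\theta=\mathbf r^{-1}$ and $c^{-1}=(S\otimes\mathrm{id})(R_{21}R)$. There $\theta$ is central. It is not central in $\mathsf b$, since $t_\downarrow\otimes{\uparrow}\ne{\downarrow}\otimes t_\uparrow$. This is why Definition 1.1 asks only for (C4).

### 7.2 Particular Hopf algebras

Theorem 3 concerns the free ribbon Hopf algebra. It says that every element which is built from the ribbon Hopf operations, and is ad-invariant as a consequence of the axioms, comes from a unique bottom tangle. It does not give an intrinsic description of the range for a particular algebra such as $U_h(\mathfrak g)$, which has many more invariant elements. That problem is not solved here.
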